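\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\wt}{\widetilde}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
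\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{Tight closure on Witt rings is computed by a resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every fixed characteristic $p>0$, tight closure in the top local cohomology of Witt rings is computed by any resolution of singularities, or any regular alteration, up to a power of $p$ independent of the length. This gives a geometric formula for quasi-test ideals. It also gives a Hara--Mehta--Srinivas theorem with no restriction on $p$ or on the dimension: a rational singularity is quasi-$F$-rational if and only if it is quasi-$F$-injective.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Tight closure is tied to birational geometry by two theorems. Smith \cite{Smi97} proved that $F$-rational rings are pseudo-rational. Conversely, Hara \cite{Har98} and Mehta--Srinivas \cite{MS97} proved that a rational singularity of characteristic zero is $F$-rational modulo all sufficiently large primes. The converse fails in a fixed characteristic, where a resolution does not compute tight closure. Some alteration does \cite{BST15}, but it has to be chosen for this purpose.

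Quasi-$F$-splitting \cite{Yob19}, quasi-$F$-regularity \cite{TWY} and quasi-$F$-rationality \cite{KTTWYY} narrow this gap by means of Witt vectors; see \cite{KTY26} for a survey. Yoshikawa \cite{Yos24} described quasi-$F$-rationality by a tight closure of ideals on Witt rings. The relevant notions are the following.

\begin{definition}\label{def:intro}
Let $(R,\m)$ be an $F$-finite Noetherian local domain of dimension $d$.
\begin{itemize}
\item For an ideal $I\subseteq W_nR$, the \emph{tight closure} $I^*$ consists of those $\alpha$ for which there is $0\neq c\in R$ with $[c]F^e(\alpha)\in F^e(I)W_nR$ for all $e\geq0$.
\item The submodule $\wt{0^*_n}\subseteq H^d_\m(W_nR)$ consists of those $\alpha$ for which there is $0\ne c\in R$ with $[c]F^e(\alpha)=0$ for all $e\geq 0$. Its annihilator in the dualizing module $W_n\omega_R$ is $\tau(W_n\omega_R)$. The \emph{quasi-test submodule} is $\tau^q(\omega_R):=\bigcup_n\bigl(\omega_R\cap\tau(W_n\omega_R)\bigr)$.
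\item $R$ is \emph{quasi-$F$-rational} if it is Cohen--Macaulay and $\wt{0^*_n}$ maps to zero in $H^d_\m(R)$ for some $n$.
\item A Cohen--Macaulay ring $R$ is \emph{quasi-$F$-injective} if the kernel of $F$ on $H^d_\m(W_nR)$ maps to zero in $H^d_\m(R)$ for some $n$.
\end{itemize}
\end{definition}

\noindent
The last condition says that $H^d_\m(R)\to H^d_\m(F_*W_nR/p)$ is injective, so it holds if $R$ is $F$-injective or quasi-$F$-split.

The analog of Smith's theorem is proved in \cite{KTTWYY}. In the opposite direction, the same paper proves quasi-$F$-regularity for klt surfaces, for $\Q$-factorial klt threefolds with $p>42$, and, globally, for quasi-$F$-split $\Q$-factorial Fano varieties with strongly $F$-regular singularities. Takamatsu--Yoshikawa \cite{TY26a} treat a class of graded Gorenstein rings. These results use the minimal model program or a grading. An unconditional converse is impossible, since there are canonical fourfolds in every characteristic which are not quasi-$F$-split \cite{TY26b}.

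Our main result compares tight closure on Witt rings with birational geometry for arbitrary singularities. A \emph{regular alteration} is a projective, surjective, generically finite morphism from a regular integral scheme. A projective resolution is an example, and regular alterations always exist \cite{dJ96}.

\begin{theoremA}[Theorem~\ref{thm:comparison}]\label{thm:A}
Let $(R,\m)$ be a $d$-dimensional local domain essentially of finite type over a perfect field of characteristic $p>0$. Let $\pi\colon Y\to\Spec R$ be any regular alteration, $E$ its closed fiber, and $J_n$ the image of the trace $\pi_*W_n\omega_Y\to W_n\omega_R$. Then there is an integer $N$ such that the following hold.
\begin{enumerate}
\item We have $p^NJ_n\subseteq\tau(W_n\omega_R)\subseteq J_n$ for every $n\geq1$.
\item An element of $\varprojlim H^d_\m(W_nR)$ lies in $\varprojlim\wt{0^*_n}$ if and only if its image in $H^d_E(Y,W\cO_Y)$ is torsion.
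\item We have $\tau^q(\omega_R)=\omega_R\cap p^NJ_n$ for all $n\gg0$.
\end{enumerate}
\end{theoremA}

\noindent
Theorem~\ref{thm:comparison} also covers quasi-test ideals of pairs. The point of (1) is that $N$ does not depend on $n$.

We say that $R$ is \emph{Witt pseudo-rational} if one power of $p$ kills all the modules $W_n\omega_R/J_n$. By Theorem~\ref{thm:A}, this does not depend on $Y$. The condition holds if $R$ has \emph{rational singularities}, that is, if $R$ is Cohen--Macaulay and has a projective resolution with $R\pi_*\cO_Y=R$. It also holds for the $W\cO$-rational singularities of \cite{CR12} (Lemma~\ref{lem:rational}). Thus, in any characteristic, parameter ideals on the Witt rings of a rational singularity are tightly closed up to a fixed power of $p$.

\begin{theoremA}[Theorem~\ref{thm:ideals}]\label{thm:B}
Let $R$ be as in Theorem~\ref{thm:A} and Cohen--Macaulay. Then $R$ is Witt pseudo-rational if and only if there is an integer $N$ such that
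\[
p^N([x_1],\ldots,[x_r])^*\subseteq([x_1],\ldots,[x_r])\quad\text{in }W_nR
\]
for every $n\geq 1$ and every part $x_1,\ldots,x_r$ of a system of parameters.
\end{theoremA}

\noindent
Quasi-$F$-injectivity is exactly what removes the remaining torsion.

\begin{theoremA}[Theorem~\ref{thm:qFrat}, Corollary~\ref{cor:Gor}]\label{thm:C}
Let $R$ be as in Theorem~\ref{thm:A}. Then $R$ is quasi-$F$-rational if and only if it is Cohen--Macaulay, quasi-$F$-injective and Witt pseudo-rational. In particular:
\begin{enumerate}
\item a rational singularity is quasi-$F$-rational if and only if it is quasi-$F$-injective;
\item a Gorenstein rational singularity is quasi-$F$-regular if and only if it is quasi-$F$-split.
\end{enumerate}
\end{theoremA}

\noindent
For instance, every $F$-pure Gorenstein rational singularity is quasi-$F$-regular.

We outline the proof of Theorem~\ref{thm:A}. A counterexample of minimal dimension produces a non-torsion class in $H^d_E(Y,W\cO_Y)$ which is a Frobenius eigenvector of slope less than one. We take a family of cyclic covers of a compactification of $Y$ which split along $E$, and place this class on a single sheet. The result is a horizontal section of a convergent $F$-isocrystal, and it is overconvergent by Kedlaya's theorem \cite{Ked04}. The total space of the family is birational to $Y\times\PP^1$, and the part of rigid cohomology of slope less than one is a birational invariant \cite{Esn03}. Hence the class does not depend on the sheet. This contradicts a Serre vanishing which is uniform in $n$.

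The test element argument in Lemma~\ref{lem:test} is adapted from \cite{KTTWYY} and \cite{Yos24}. The use of Kedlaya's theorem in a theorem of the fixed part follows Morrow \cite[Remark~1.2]{Mor19}. Another theorem of characteristic zero which survives for Witt vectors up to torsion is Baudin's Grauert--Riemenschneider vanishing \cite{Bau25}; we do not use it.

\section{Tight closure on a regular alteration}

In this section, we study tight closure in the local cohomology of a regular alteration, and we extract a Frobenius eigenvector from a minimal counterexample.

Throughout, $k$ is a perfect field of characteristic $p>0$, and varieties are integral. The map $F\colon W_n\to W_n$ is induced by the Frobenius. We have $[c]V=V[c^p]$, and $FV=VF=p$ on $W$. ``Torsion'' means $\Z$-torsion. For a line bundle $L$, we write $[L]_n$ for the invertible $W_n\cO$-module whose transition functions are the Teichm\"uller lifts of those of $L$.

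\begin{notation}\label{n:alt}
Let $X$ be a variety over $k$ and $\pi\colon Y\to X$ a regular alteration. For a point $x\in X$ of codimension $d$, we set $Y_x:=Y\times_X\Spec\cO_{X,x}$, $E:=\pi^{-1}(x)$, and
\begin{align*}
M_{n,x}&:=H^d_E(Y_x,W_n\cO_Y),\\
T_{n,x}&:=\{\alpha\in M_{n,x}\mid \text{there is }0\neq c\in\cO_{X,x}\text{ with }[c]F^e(\alpha)=0\text{ for all }e\geq0\}.
\end{align*}
Let $M_x$ and $T_x$ be their inverse limits over $n$. For a subgroup $P\subseteq M_x$, we write $P|_n$ for its image in $M_{n,x}$. We omit $x$ when it is fixed. We call $x$ \emph{good} if $T_x$ is killed by a power of $p$.
\end{notation}

The modules $H^i_E(Y_x,W_n\cO_Y)$ are Artinian and vanish for $i>d$. Inverse systems of Artinian modules satisfy the Mittag-Leffler condition. Hence
\[
M=H^d_E(Y_x,W\cO_{Y_x}),\qquad M/V^nM=M_n,
\]
and $M$ is $V$-adically complete and separated. Moreover, if $P$ is the limit of an inverse system of submodules $P_n\subseteq M_n$, then $P|_m$ is the image of $P_n$ for $n\gg m$.

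Set $\cW_n:=\pi_*W_n\omega_Y$. By Grothendieck duality, $M_{n,x}$ is the Matlis dual of the stalk $\cW_{n,x}$. The restriction map, $F$ and $V$ are dual to maps
\[
\cW_n\hookrightarrow\cW_{n+1},\qquad C\colon F_*\cW_n\to\cW_n,\qquad V^*\colon\cW_{n+1}\to F_*\cW_n.
\]
For a coherent subsheaf $\mathcal G\subseteq\cW_n$, the annihilator $\mathcal G_x^\perp\subseteq M_{n,x}$ determines $\mathcal G_x$. For $m\le n$, its image in $M_{m,x}$ is $(\mathcal G\cap\cW_m)_x^\perp$.

\subsection{Tight closure and torsion as coherent sheaves}

We call a subgroup $P\subseteq M$ \emph{saturated} if $V^{-1}(P)=P$. The torsion subgroup is saturated, because $FV=p$.

\begin{lemma}\label{lem:sat}
Let $P\subseteq P'\subseteq M$ be subgroups such that $P$ is closed and $V$-stable, $P'$ is saturated, and $P|_1=P'|_1$. Then $P=P'$.
\end{lemma}

\begin{proof}
We have $P'=P+(P'\cap VM)=P+VP'$. Thus $P'\subseteq P+V^nM$ for all $n$.
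\end{proof}

\begin{lemma}\label{lem:test}
We use Notation~\ref{n:alt}.
\begin{enumerate}
\item We have $V^{-1}(T_{n+1,x})=T_{n,x}$. In particular, $T_x$ is saturated.
\item If $X$ is affine, there is $0\neq c\in\cO(X)$ with $[c^2]T_{n,x}=0$ for all $n$ and $x$.
\item If $x$ is good, then one power of $p$ kills $T_{n,x}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is affine. The ring $S:=H^0(Y,\cO_Y)$ is a normal domain finite over $\cO(X)$, and $\cW_1$ is a non-zero $C$-stable submodule of $\omega_S$. The test submodule $\tau(\omega_S)$ is the smallest such submodule. Choose $c\neq 0$ which kills both $\omega_S/\tau(\omega_S)$ and $R^1\pi_*\omega_Y$. For every $c'\neq0$ we have $c\cW_1\subseteq\sum_eC^e(c'\cW_1)$, so $cT_{1,x}=0$ for all $x$. By duality, $c$ also kills $H^{d-1}_E(Y_x,\cO_Y)$. The exact sequence
\[
H^{d-1}_E(Y_x,\cO_Y)\to F_*M_n\xrightarrow{V}M_{n+1}\to M_1\to0
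\]
shows that $[c^p]$ kills the kernel of $V$. Since $[c']F^eV\alpha=V([c'^p]F^e\alpha)$, we obtain (1).

We prove (2) by induction on $n$. For $\alpha\in T_{n+1}$ we can write $[c]\alpha=V\beta$, and $\beta\in T_n$ by (1). Then $[c^2]\alpha=V([c^p]\beta)=0$.

For (3), choose $h\geq2$ such that the image of $T_n$ in $M_1$ is $T|_1$ for all $n\geq h$. By (1), we have $T_n=T|_n+VT_{n-1}$ for such $n$. Hence $T_n\subseteq T|_n+V^{n-h+1}M_{h-1}$, and $M_j$ is killed by $p^{h-1}$ for $j<h$.
\end{proof}

\begin{lemma}\label{lem:sheaves}
We use Notation~\ref{n:alt}. There are coherent subsheaves $\Theta_n\subseteq\Sigma^N_n\subseteq\cW_n$ such that, for every $x\in X$,
\[
(\Theta_n)_x^\perp=T_x|_n,\qquad(\Sigma_n^N)_x^\perp=M_x[p^N]|_n.
\]
In particular, $T_x$ contains the torsion subgroup of $M_x$. Moreover, there are exact sequences
\begin{equation}\label{eq:theta}
0\to\Theta_1\to\Theta_{n+1}\xrightarrow{V^*}F_*\Theta_n\to0.
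\end{equation}
\end{lemma}

\begin{proof}
The required annihilators determine the sheaves, so we may assume that $X$ is affine. Take $c$ as in Lemma~\ref{lem:test}. Then $T_{m,x}=\bigcap_e\Ker([c^2]F^e)$. The increasing unions
\[
\Theta_n:=\bigcup_{m\geq n}\Bigl(\cW_n\cap\sum_{e\geq0}C^e([c^2]\cW_m)\Bigr),\qquad
\Sigma^N_n:=\bigcup_{m\geq n}(\cW_n\cap p^N\cW_m)
\]
stabilize and have the required annihilators.

At the generic point of $X$, the group $M=W(k(Y))$ is torsion-free. Hence $\cW_n/\Sigma_n^N$ is killed by $[c']$ for some $c'\neq0$, and so is $M_x[p^N]|_n$. This module is $F$-stable, so it lies in $T_{n,x}$. Thus $M_x[p^N]\subseteq T_x$ and $\Theta_n\subseteq\Sigma_n^N$.

Finally, $V$ is injective on $M_x/T_x$, and $(M_x/T_x)/V^n$ is the Matlis dual of $(\Theta_n)_x$. This gives \eqref{eq:theta}.
\end{proof}

\begin{proposition}\label{prop:finite}
We use Notation~\ref{n:alt}. Assume that all points of $X$ of codimension less than $d$ are good. Then the following hold for $N\gg0$.
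\begin{enumerate}
\item The support of $\Sigma^N_1/\Theta_1$ has codimension at least $d$, and it contains the support of $\Sigma_n^N/\Theta_n$ for every $n$.
\item If $x$ has codimension $d$, then the torsion subgroup of $M_x$ is $M_x[p^N]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The closed sets $\Supp(\Sigma_1^N/\Theta_1)$ decrease with $N$, so they stabilize. Their stable value $\Lambda$ contains no good point. For $x\notin\Lambda$ and $N\gg0$, Lemma~\ref{lem:sat} gives $T_x=M_x[p^N]$. This proves (1), and also (2) outside $\Lambda$.

The points of $\Lambda$ of codimension $d$ are among its finitely many generic points. At such a point, the stalks of $\Sigma^N_1/\Theta_1$ have finite length for $N\gg0$, so they stabilize too. Then $M_x[p^N]$ and the torsion subgroup have the same image in $M_{1,x}$. We conclude by Lemma~\ref{lem:sat}.
\end{proof}

\subsection{A minimal counterexample}

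\begin{proposition}\label{prop:minimal}
We use Notation~\ref{n:alt}. Assume that $k$ is algebraically closed, that $X$ is projective of dimension $d$, and that all non-closed points of $X$ are good. Let $x$ be a closed point which is not good.
\begin{enumerate}
\item There are integers $a>b\geq0$ and a non-torsion element $\alpha\in T_x$ with $F^a\alpha=p^b\alpha$.
\item There are an integer $N$ and a very ample line bundle $A$ on $X$ with the following property. Set $L:=\pi^*A$ and fix a generator $\ell$ of $A$ near $x$. Then, for every $n$, the kernel of
\[
T_x|_n\subseteq H^d_E(Y,W_n\cO_Y)\xrightarrow{[\ell]^{-1}}H^d(Y,[L]_n^{-1})
\]
is killed by $p^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $N$ as in Proposition~\ref{prop:finite}. Set $P:=M[p^N]$ and $D:=T/P\neq0$.

(1) The module $D$ is $V$-adically complete, and $p$ and $V$ are injective on it. The space $D/VD=T|_1/P|_1$ is dual to $(\Sigma^N_1/\Theta_1)_x$, so it is finite-dimensional. Hence $D/pD$ is finitely generated over the twisted power series ring $k_\sigma[[V]]$. By the snake lemma, the kernel and the cokernel of $V$ on $D/pD$ both have dimension $\dim D/VD$. Thus $D/pD$ has rank zero, that is, it is finite-dimensional. It follows that $D$ is a finite free $W(k)$-module.

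Since $V$ is topologically nilpotent, the slopes of $F$ on $D$ lie in $[0,1)$. The Dieudonn\'e--Manin theorem gives a non-zero element of $D$ killed by $F^a-p^b$ for some $a>b\geq0$. We lift it to $T$ and multiply by $p^N$.

(2) Choose a very ample $A$ with $H^1(X,\Theta_1\otimes A^j)=0$ for all $j\geq1$. Since $F^*[A]_n=[A^p]_n$, the sequence \eqref{eq:theta} gives $H^1(X,\Theta_n\otimes[A^j]_n)=0$ for all $j,n\geq1$, by induction on $n$. The sheaf $\Sigma_n^N/\Theta_n$ has finite support. Therefore
\[
H^0(X,\Sigma_n^N\otimes[A]_n)\to(\Sigma_n^N/\Theta_n)_x
\]
is surjective. The target is the $W_n(k)$-dual of $T|_n/P|_n$. By the compatibility of local and global duality, an element of $T|_n$ which vanishes in $H^d(Y,[L]_n^{-1})$ pairs to zero with $H^0(X,\cW_n\otimes[A]_n)$. Hence it lies in $P|_n$.
\end{proof}

\section{Witt vector cohomology in families}

In this section, we prove the global statements used to exclude the eigenvector of Proposition~\ref{prop:minimal}.

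\subsection{Alterations and field extensions}

\begin{lemma}\label{lem:trace}
Let $h\colon Y'\to Y$ be a projective alteration of regular integral schemes essentially of finite type over $k$, and let $E\subseteq Y$ be closed. Then the kernel of $H^i_E(Y,W_n\cO_Y)\to H^i_{h^{-1}E}(Y',W_n\cO_{Y'})$ is killed by $\deg h$.
\end{lemma}

\begin{proof}
We spread $h$ out to an alteration of smooth varieties. The push-forward of Gros (\cite[Chapter~II]{Gro85}, see also \cite[Section~2]{CR12}) is a map $Rh_*W_n\cO_{Y'}\to W_n\cO_Y$. Its composite with the pull-back is a linear endomorphism of $W_n\cO_Y$. This endomorphism is $\deg h$ on the dense open set over which $h$ is finite, hence everywhere.
\end{proof}

Witt vectors do not commute with extensions of an imperfect field, so we use Cartier theory \cite[Chapter~IV]{Zin84}. A Cartier module $D$ over a field $K$ is \emph{reduced} if $V$ is injective and $D$ is $V$-adically complete and separated. The space $D/VD$ may be infinite-dimensional. For a field extension $\Omega/K$, there is a base change functor $D\mapsto D_\Omega$ on reduced Cartier modules, with $D_\Omega/VD_\Omega=(D/VD)\otimes_K\Omega$. In particular, $D\to D_\Omega$ is injective. A map of reduced Cartier modules which is bijective modulo $V$ is bijective. Hence $W(S)_\Omega=W(S\otimes_K\Omega)$ for every $K$-algebra $S$.

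\begin{lemma}\label{lem:bc}
Let $Y$ be a separated scheme of finite type over a field $K$ of characteristic $p$. Let $E\subseteq Y$ be a closed subset with $H^i_E(Y,\cO_Y)=0$ for $i>d$. Assume that $M:=H^d_E(Y,W\cO_Y)$ is $V$-adically complete and separated, and that its torsion subgroup $P$ is killed by a power of $p$. Then, for every field extension $\Omega/K$, the kernel of $M\to H^d_{E_\Omega}(Y_\Omega,W\cO)$ is contained in $P$.
\end{lemma}

\begin{proof}
The subgroup $P$ is closed and saturated, so $M/P$ is a reduced Cartier module. Using finite affine covers of $Y$ and $Y\setminus E$, we compute $H^\bullet_E(Y,W\cO_Y)$ by a bounded \v Cech complex $(C^\bullet,\delta)$. Its terms are Witt rings of $K$-algebras, and $C^\bullet_\Omega$ is the corresponding complex for $Y_\Omega$.

Let $Z\subseteq C^d$ be the module of cocycles; it is reduced. The complex $C^\bullet/V$ is exact in degrees greater than $d$, and so is $C^\bullet$ by completeness. Since $V$ is injective on all terms, the exact sequence $0\to Z\to C^d\to C^{d+1}\to\cdots$ stays exact modulo $V$. The same holds over $\Omega$. Comparing modulo $V$, we see that $Z_\Omega$ is the module of $d$-cocycles of $C_\Omega^\bullet$.

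The projection $q\colon Z\to M/P$ satisfies $q\delta=0$. Hence $q_\Omega$ induces a map $H^d_{E_\Omega}(Y_\Omega,W\cO)\to(M/P)_\Omega$. The resulting map $M\to(M/P)_\Omega$ has kernel $P$.
\end{proof}

\begin{definition}
Let $Z$ be a proper scheme over an algebraically closed field. A class in $H^d(Z,W\cO_Z)_\Q$ is \emph{negligible} if its pull-back by some proper surjective morphism is zero.
\end{definition}

Negligible classes form a $\Q$-subspace and are stable under pull-back. A class is negligible if its pull-back by a proper surjective morphism is.

\begin{lemma}\label{lem:negligible}
Let $K/k$ be a finitely generated field extension and $Z$ a regular projective variety of dimension $d$ over $K$. If $\xi\in H^d(Z,W\cO_Z)$ is negligible on $Z_{\overline K}$, then $\xi$ is torsion.
\end{lemma}

\begin{proof}
We descend a proper cover which kills $\xi$ to a finite extension $K_1$ of $K$. We then pass to a closed subvariety generically finite and surjective over $Z$, and take a regular alteration. This gives a regular projective variety $Z_1$ over $K_1$ and an alteration $Z_1\to Z$ such that $\xi$ is torsion on $Z_1\otimes_{K_1}\overline K$.

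The module $M=H^d(Z_1,W\cO)$ is $V$-adically complete and separated, and $M/VM=H^d(Z_1,\cO)$ is finite-dimensional. The images of $M[p^N]$ in $M/VM$ stabilize, so the torsion of $M$ is bounded by the proof of Lemma~\ref{lem:sat}. Hence $\xi$ is torsion on $Z_1$ by Lemma~\ref{lem:bc}, and on $Z$ by Lemma~\ref{lem:trace}.
\end{proof}

\subsection{A theorem of the fixed part}

In this subsection, $k$ is algebraically closed. A superscript $<1$ denotes the part of an $F$-isocrystal over $k$ of slope less than one. We use the following results.
\begin{enumerate}
\item[(R1)] Let $f\colon S\to U$ be a smooth projective morphism to a smooth affine curve. The relative rigid cohomology $R^if_{\rig*}\cO$ is an overconvergent $F$-isocrystal, whose underlying convergent $F$-isocrystal is the relative crystalline cohomology (\cite{MT04}; see \cite{EV24} for general bases). There is a Leray spectral sequence \cite{Tsu03}. It has only two columns, so $H^i_\rig(S)\to H^0_\rig(U,R^if_{\rig*}\cO)$ is surjective.
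\item[(R2)] On a smooth variety, the functor from overconvergent to convergent $F^a$-isocrystals is fully faithful \cite[Theorem~1.1]{Ked04}.
\item[(R3)] If $S^\circ$ is a dense open subset of a smooth variety $S$, then $H^i_\rig(S)^{<1}\to H^i_\rig(S^\circ)^{<1}$ is bijective \cite[Lemma~2.1]{Esn03}.
\item[(R4)] For a proper $k$-scheme $Z$, we have $H^i(Z,W\cO_Z)_\Q\simeq H^i_\rig(Z)^{<1}$, compatibly with Frobenius \cite[Theorem~1.1]{BBE07}.
\end{enumerate}

\begin{proposition}\label{prop:fixed}
Let $Y$ be a smooth projective variety over $k$. Let $\cZ\to Y\times\A^1$ be a finite surjective morphism from a variety which is birational over $Y$ to $Y\times\PP^1$. Let $\Spec\Omega\to\A^1$ be a geometric generic point. Suppose that $\beta\in H^d(\cZ,W\cO_\cZ)$ satisfies $F^a\beta=p^b\beta$ with $a>b\geq0$. Then there is $\gamma\in H^d(Y,W\cO_Y)_\Q$ such that $\beta-\gamma$ is negligible on $\cZ\times_{\A^1}\Spec\Omega$.
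\end{proposition}

\begin{proof}
We denote a class and its pull-backs by the same letter. By \cite[Theorem~4.1, Remark~4.2]{dJ96}, the generic fiber of $\cZ\to\A^1$ has an alteration which is smooth and projective over a finite extension of $k(\A^1)$. We spread it out to a smooth projective morphism $f\colon S\to U$, where $U$ is a smooth affine curve over $\A^1$, together with a morphism $S\to\cZ$ over $\A^1$.

First, we lift $\beta$ to crystalline cohomology, which is computed by $W\Omega_S^\bullet$ \cite{Ill79}. The crystalline Frobenius $\varphi$ acts on $W\Omega^i_S$ as $p^iF$. Hence $\varphi=p\varphi'$ on the subcomplex $W\Omega_S^{\geq1}$, where $\varphi'$ is a chain map. On this subcomplex,
\[
\theta:=\varphi^a-p^b=-p^b(1-p^{a-b}\varphi'^a),
\]
and the last factor is inverted by a geometric series. So $\theta$ is bijective on the outer terms of the exact sequence
\[
H^d(S,W\Omega_S^{\geq1})_\Q\to H^d_{\mathrm{crys}}(S)_\Q\to H^d(S,W\cO_S)_\Q\to H^{d+1}(S,W\Omega_S^{\geq1})_\Q.
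\]
It follows that $\beta$ lifts to a class $\wt\beta\in H^d_{\mathrm{crys}}(S)_\Q$ with $\theta\wt\beta=0$.

The class $\wt\beta$ gives a horizontal section of the relative crystalline cohomology of $f$. This section is a morphism of convergent $F^a$-isocrystals from the constant object of rank one with Frobenius $p^b$. It is overconvergent by (R1) and (R2), so it is the image of a class $\beta'\in H^d_\rig(S)$. Since $b/a<1$, we may take $\beta'\in H^d_\rig(S)^{<1}$. By base change, $\wt\beta$ and $\beta'$ agree on every geometric fiber of $f$. Write $\varepsilon\colon H^d_\rig\to H^d(W\cO)_\Q$ for the natural map on smooth varieties. We have shown that $\beta-\varepsilon(\beta')$ is negligible on $S\times_{\A^1}\Spec\Omega$.

Next, we average. Choose projective compactifications $\overline S\to\overline\cZ\to Y\times\PP^1$ of $S\to\cZ\to Y\times\A^1$. We apply \cite[Theorem~7.3]{dJ96} to an equivariant projective model of the normal closure of $k(S)/k(\cZ)$. We obtain a smooth projective variety $S'$ with a faithful action of a finite group $G$, and an alteration $S'\to\overline S$, such that $S'\to\overline\cZ$ is $G$-invariant and $k(S')^G/k(\cZ)$ is purely inseparable. By (R3), the pull-back of $\beta'$ extends to a class $\beta''\in H^d_\rig(S')^{<1}$.

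The group $G$ acts on the fiber of $S'$ over $\Spec\Omega$ and fixes $\beta$ there. The class $\beta-\varepsilon(\beta'')$ is negligible on this fiber. Hence so is $\beta-\varepsilon(\gamma')$, where
\[
\gamma':=\frac1{|G|}\sum_{g\in G}g^*\beta''.
\]
Over a small open set $\cZ^\circ\subseteq\cZ$, which we may regard as open in $Y\times\PP^1$ by the birational map, the morphism $S'\to\overline\cZ$ is an \'etale $G$-cover followed by a finite universal homeomorphism. So the $G$-invariant rigid cohomology of the inverse image of $\cZ^\circ$ is $H^d_\rig(\cZ^\circ)$. By (R3),
\[
\bigl(H^d_\rig(S')^{<1}\bigr)^G=H^d_\rig(\cZ^\circ)^{<1}=H^d_\rig(Y\times\PP^1)^{<1}=H^d_\rig(Y)^{<1}.
\]
Thus $\gamma'$ comes from $Y$, and we take $\gamma:=\varepsilon(\gamma')$.
\end{proof}

\section{Tight closure versus birational geometry}

\subsection{Tight closure equals torsion}

\begin{theorem}\label{thm:main}
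We use Notation~\ref{n:alt}. For every $x\in X$, the module $T_x$ is the torsion subgroup of $M_x$, and it is killed by a power of $p$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sheaves}, it suffices to show that $x$ is good. We use induction on the codimension $d$ of $x$, for all $k$, $X$ and $Y$ at once. If $d=0$, then $T_x=0$. Let $d\geq1$. By Proposition~\ref{prop:finite}, it suffices to show that $T_x$ is torsion.

\smallskip
\noindent\emph{Step 1. Reduction to a closed point over an algebraically closed field.}
Lifting a transcendence basis of the residue field, we find a subfield $K\subseteq\cO_{X,x}$ over which $\cO_{X,x}$ is the local ring of a $d$-dimensional projective variety $X_0$ at a closed point. We extend $Y_x$ to an alteration of $X_0$. By \cite[Theorem~4.1, Remark~4.2]{dJ96}, it has a further alteration $Y'$ which is smooth, projective and geometrically connected over a finite extension $K'$ of $K$.

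Let $E'\subseteq Y'$ be the fiber over $x$, and let $\Omega$ be an algebraic closure of $K'$. Consider
\[
M_x\to H^d_{E'}(Y',W\cO)\to H^d_{E'_\Omega}(Y'_\Omega,W\cO).
\]
The first map has torsion kernel by Lemma~\ref{lem:trace}. The alteration $Y'_x$ spreads out over a neighborhood of $x$ in $X$, so the middle term has bounded torsion by Proposition~\ref{prop:finite}. Hence the second map has torsion kernel by Lemma~\ref{lem:bc}.

Let $Y'\to X'\to X_0$ be the Stein factorization. Then $Y'_\Omega\to X'_\Omega$ is a resolution of a projective variety over $\Omega$. The last term above is the sum of the modules $M_y$ over the finitely many points $y\in X'_\Omega$ above $x$, and $T_x$ maps into $\bigoplus_yT_y$.

We may therefore assume that $k$ is algebraically closed, $X$ is projective of dimension $d$, and $x$ is closed. Suppose that $x$ is not good. We take $\alpha,a,b,A,L,\ell$ as in Proposition~\ref{prop:minimal} and set $\theta:=F^a-p^b$.

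\smallskip
\noindent\emph{Step 2. A family of cyclic covers.}
Fix an integer $m\geq2$ prime to $p$. Consider the affine space
\[
B:=\{s\in H^0(X,A^m)\mid s(x)=\ell^m(x)\}.
\]
Let $\cZ\to Y\times B$ be the finite flat $\mu_m$-cover given by $z^m=\pi^*s$, where $z$ is the tautological section on the total space of $L$. The sections of $A^m$ vanishing at $x$ have no other common zero. Hence, over $Y\setminus E$, the scheme $\cZ$ is an affine space bundle over the total space of $L$. Near $E\times B$, it is \'etale over $Y\times B$. Thus $\cZ$ is a smooth variety, and its generic fiber $Z$ is a regular projective variety of dimension $d$ over $k(B)$. From now on, $\Omega$ denotes an algebraic closure of $k(B)$.

The inverse image of $E$ in $\cZ$ is the disjoint union of the closed sets on which $z=\zeta\ell$, for $\zeta\in\mu_m$. Accordingly, the pull-back of $\alpha$ is a sum of local cohomology classes $\alpha_\zeta$. They are killed by $\theta$ and permuted transitively by $\mu_m$. Let $\beta_\zeta\in H^d(\cZ,W\cO_\cZ)$ be their images. Fix $\zeta\neq1$. We claim that
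\begin{equation}\label{eq:sheets}
\beta_1-\beta_\zeta\text{ is torsion in }H^d(Z_\Omega,W\cO).
\end{equation}

Choose a non-zero section $s_1$ of $A^m$ vanishing at $x$, and write $B=B'\times\A^1$, where $\A^1$ is the direction of $s_1$. Let $k_1\subseteq\Omega$ be the algebraic closure of $k(B')$. Then $\cZ\times_{B'}\Spec k_1$ is the cover $z^m=s_0+ts_1$ of $Y_{k_1}\times\A^1$, where $s_0\in B'(k_1)$ is the generic point. Where $s_1\neq0$, it is isomorphic to the total space of $L$. By flatness, it is therefore integral, and it is birational over $Y_{k_1}$ to $Y_{k_1}\times\PP^1$. Its geometric generic fiber is $Z_\Omega$.

By Proposition~\ref{prop:fixed}, the class $\beta_1$ differs on $Z_\Omega$ from a $\mu_m$-invariant class by a negligible one. Hence $\beta_1-\beta_\zeta$ is negligible on $Z_\Omega$. It is defined on the regular variety $Z$, so Lemma~\ref{lem:negligible} gives \eqref{eq:sheets}.

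\smallskip
\noindent\emph{Step 3. The two sheets give different classes.}
Let $\rho\colon Z_\Omega\to Y_\Omega$ be the cover. Let $\cI$ be the ideal of the Cartier divisor $\{z=0\}$, and let $\cJ_n\subseteq W_n\cO_{Z_\Omega}$ be the ideal locally generated by $[z]$. The ideal $\cJ_n$ is stable under $F$ and $\mu_m$, and it is the unit ideal near $\rho^{-1}(E_\Omega)$. So $\alpha_1-\alpha_\zeta$ defines a class
\[
\eta\in H^d(\cJ):=\varprojlim H^d(Z_\Omega,\cJ_n),\qquad\theta\eta=0.
\]
We show that $\eta$ is not torsion. Consider
\[
\rho_*\cJ_n\to[L]_n^{-1},\qquad w\mapsto\sum_{g\in\mu_m}g^*(w/[z]).
\]
Over the completed local ring of $X_\Omega$ at $x$, the cover splits. Its sheets are $z=\zeta'u\ell$ for $\zeta'\in\mu_m$, where $u$ is the $m$-th root of $s/\ell^m$ with $u(x)=1$. Hence our map sends the $n$-th component of $\eta$ to the image of
\[
(1-[\zeta]^{-1})[u]^{-1}\alpha|_n\in T_x|_n\otimes_{W(k)}W(\Omega)
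\]
under the base change of the map in Proposition~\ref{prop:minimal}(2). Here we use that Witt vectors commute with the extension $\Omega/k$ of perfect fields. We also use that a submodule of an Artinian module is a module over the completion.

The factor $(1-[\zeta]^{-1})[u]^{-1}$ is a unit, and the orders of the elements $\alpha|_n$ are unbounded. By flatness, the kernel of the base-changed map is killed by $p^N$ for all $n$. Thus $\eta$ is not torsion.

\smallskip
\noindent\emph{Step 4. The contradiction.}
For a $\Z_p[\mu_m]$-module, a superscript $-$ denotes the kernel of $\sum_{g\in\mu_m}g$. This is an exact functor, and $\eta\in H^d(\cJ)^-$. Set $Q_n:=W_n(\cI)/\cJ_n$ and $H^{d-1}(Q):=\varprojlim H^{d-1}(Z_\Omega,Q_n)$. The group $\mu_m$ acts trivially on $W_n(\cO/\cI)$, and all cohomology groups at finite level have finite length. We obtain an exact sequence
\begin{equation}\label{eq:les}
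H^{d-1}(Z_\Omega,W\cO)^-_\Q\xrightarrow{\ \lambda\ }H^{d-1}(Q)^-_\Q\to H^d(\cJ)^-_\Q\to H^d(Z_\Omega,W\cO)^-_\Q
\end{equation}
compatible with $F$. By \eqref{eq:sheets} and Step~3, $\eta$ is a non-zero element of the cokernel of $\lambda$ killed by $\theta$.

Locally we have $W_{n+1}(\cI)=\cJ_{n+1}+VW_n(\cI)$. Since $z$ is a non-zero divisor, $Vw\in\cJ_{n+1}$ implies $w\in[z^p]W_n\cO\subseteq\cJ_n$. Hence $Vw\mapsto w$ defines compatible maps $\Psi\colon Q_{n+1}\to Q_n$, and $F=p\Psi$ on $H^{d-1}(Q)$. As $a>b$, the operator
\[
\theta=-p^b(1-p^{a-b}\Psi^a)
\]
is bijective on the second term of \eqref{eq:les}. By (R4), the first term is a finite-dimensional $F$-isocrystal over the algebraically closed field $\Omega$. So $\theta$ is surjective on it, by the Dieudonn\'e--Manin theorem. Therefore $\theta$ is injective on the cokernel of $\lambda$, a contradiction.
\end{proof}

\subsection{Quasi-test ideals via a single alteration}

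\begin{notation}\label{n:local}
Let $(R,\m)$ be a $d$-dimensional local domain essentially of finite type over $k$, and let $\pi\colon Y\to\Spec R$ be a regular alteration. After spreading out, we are in the situation of Notation~\ref{n:alt} with $R=\cO_{X,x}$, and we keep the symbols $M_n,M,T_n,T$.
\end{notation}

To include pairs, we allow a twist. Either $D=0$ and $g=1$, or $R$ is normal, $D=\frac1r\operatorname{div}(g_0)$ is a $\Q$-Cartier $\Q$-divisor, and $g$ is an element of the function field of $Y$ with $g^r=g_0$. Let $W_nR(D)$ be the module of Witt vectors $(w_i)$ with $w_i\in R(p^iD)$. We define $\wt{0^*_{D,n}}\subseteq H^d_\m(W_nR(D))$ as in Definition~\ref{def:intro}, using $F^e\colon W_nR(D)\to W_nR(p^eD)$. Its annihilator in
\[
W_n\omega_R(-D):=\operatorname{Hom}_{W_nR}(W_nR(D),W_n\omega_R)
\]
is denoted by $\tau(W_n\omega_R,D)$, and we set
\[
\tau^q(\omega_R,D):=\bigcup_n\bigl(\omega_R(-D)\cap\tau(W_n\omega_R,D)\bigr).
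\]
For $D=K_R+\Delta$, this is the quasi-test ideal $\tau^q(R,\Delta)$ of \cite[Section~4]{KTTWYY}. Multiplication by $[g]$ gives a map $W_nR(D)\to\pi_*W_n\cO_Y$. Let
\[
\iota_n\colon H^d_\m(W_nR(D))\to M_n
\]
be the induced map, and let $J_n(D)$ be the image of the dual map $\pi_*W_n\omega_Y\to W_n\omega_R(-D)$. Thus $\Ker\iota_n=J_n(D)^\perp$, and $J_n(0)=J_n$.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:comparison}
We use Notation~\ref{n:local}. The following hold for every sufficiently large $N$.
\begin{enumerate}
\item For every $n$, we have $p^N\wt{0^*_{D,n}}\subseteq\Ker\iota_n\subseteq\wt{0^*_{D,n}}$. Equivalently,
\[
p^NJ_n(D)\subseteq\tau(W_n\omega_R,D)\subseteq J_n(D).
\]
\item The module $\varprojlim\wt{0^*_{D,n}}$ is the inverse image of the torsion subgroup of $M$.
\item We have $\tau^q(\omega_R,D)=\omega_R(-D)\cap p^NJ_n(D)$ for $n\gg N$.
\end{enumerate}
\end{theorem}

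\begin{proof}
We first show that $\wt{0^*_{D,n}}=\iota_n^{-1}(T_n)$. Fix $n$. The maps
\[
[g^{p^e}]\colon W_nR(p^eD)\to\pi_*W_n\cO_Y
\]
are compatible with $F$, which gives the inclusion $\subseteq$. They are injective, so their duals are generically surjective. Up to multiplication by a power of $[g_0]$ on the source, there are only finitely many of them. Hence a single element $[c]$ with $c\neq0$ kills the kernels of all the induced maps $H^d_\m(W_nR(p^eD))\to M_n$. This gives the other inclusion.

Now (1) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:test}(3), and (2) follows from Theorem~\ref{thm:main}. The same theorem gives $\varprojlim\wt{0^*_{D,n}}=\varprojlim\Ker(p^N\iota_n)$. By the Mittag-Leffler condition, $\wt{0^*_{D,n}}$ and $\Ker(p^N\iota_n)$ have the same image in $H^d_\m(R(D))$ for large $n$. Taking annihilators, we obtain (3).
\end{proof}

\subsection{Rational singularities and quasi-$F$-rationality}

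From now on, $D=0$. By Theorem~\ref{thm:comparison}(1), the following conditions are equivalent: $R$ is Witt pseudo-rational; one power of $p$ kills all the modules $\Ker\iota_n$; one power of $p$ kills all the modules $\wt{0^*_n}$.

\begin{lemma}\label{lem:rational}
We use Notation~\ref{n:local}. If $R$ has rational singularities, or is a local ring of a variety with $W\cO$-rational singularities, then $R$ is Witt pseudo-rational.
\end{lemma}

\begin{proof}
If $\pi$ is a resolution with $R\pi_*\cO_Y=R$, then $R\pi_*W_n\cO_Y=W_nR$ by induction on $n$. So $\iota_n$ is bijective.

Suppose that $R=\cO_{X,x}$ and $X$ is $W\cO$-rational. Choose a regular alteration $Y\to X$ with an action of a finite group $G$ such that $f\colon Y/G\to X$ is a quasi-resolution \cite[Remark~4.3.2]{CR12}. The cohomology sheaves of the cone of $W_n\cO_X\to Rf_*W_n\cO_{Y/G}$ are killed by a power of $p$ independent of $n$ \cite[Proposition~3.10]{PZ21}. Summation over $G$ shows that the kernel of the pull-back of local cohomology from $Y/G$ to $Y$ is killed by $|G|$. Hence one power of $p$ kills all the modules $\Ker\iota_n$.
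\end{proof}

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:ideals}
We use Notation~\ref{n:local} and assume that $R$ is Cohen--Macaulay. Then the following are equivalent.
\begin{enumerate}
\item $R$ is Witt pseudo-rational.
\item There is an integer $N$ such that $p^NI^*\subseteq I$ for every $n$ and every ideal $I=([x_1],\ldots,[x_r])\subseteq W_nR$, where $x_1,\ldots,x_r$ is part of a system of parameters.
\end{enumerate}
\end{theorem}

\begin{proof}
The ring $W_nR$ is Cohen--Macaulay. So, for $r=d$, the module $W_nR/I$ embeds in $H^d_\m(W_nR)$, and these submodules exhaust $H^d_\m(W_nR)$. By \cite[Proposition~3.6]{Yos24}, we have $I^*/I=(W_nR/I)\cap\wt{0^*_n}$. Hence (1) is equivalent to the case $r=d$ of (2).

If $r<d$, we complete the system of parameters. The case $r=d$ gives $p^NI^*\subseteq I+([x_{r+1}^v],\ldots,[x_d^v])$ for all $v$. Krull's intersection theorem gives $p^NI^*\subseteq I$.
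\end{proof}

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:qFrat}
We use Notation~\ref{n:local}. Then $R$ is quasi-$F$-rational if and only if it is Cohen--Macaulay, quasi-$F$-injective and Witt pseudo-rational.
\end{theorem}

\begin{proof}
We may assume that $R$ is Cohen--Macaulay. Set $H_n:=H^d_\m(W_nR)$ and $H:=\varprojlim H_n$. Then $V\colon H_n\to H_{n+1}$ is injective, and $H/V^nH=H_n$. In particular, $V^{-1}(\wt{0^*_{n+1}})=\wt{0^*_n}$.

Suppose that $\wt{0^*_h}$ maps to zero in $H_1$. Then $\wt{0^*_n}=V\wt{0^*_{n-1}}$ for $n>h$, so $p^h$ kills every $\wt{0^*_n}$. Thus $R$ is Witt pseudo-rational. The kernel of $F$ on $H_h$ is dual to the cokernel of $F_*W_h\omega_R\to W_h\omega_R$, which is generically zero. Hence this kernel lies in $\wt{0^*_h}$, and $R$ is quasi-$F$-injective.

Conversely, suppose that $R$ is quasi-$F$-injective and Witt pseudo-rational. The kernel $P$ of $F$ on $H$ lies in $VH$. Since $V$ is injective and commutes with $F$, we have $P=VP$, so $P=0$. Thus $p=FV$ is injective on $H$. By Theorem~\ref{thm:comparison}, the submodule $\varprojlim\wt{0^*_n}\subseteq H$ is torsion, hence zero. By the Mittag-Leffler condition, $\wt{0^*_n}$ maps to zero in $H_1$ for large $n$.
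\end{proof}

\begin{corollary}\label{cor:Gor}
We use Notation~\ref{n:local}. Assume that $R$ is normal, Gorenstein and Witt pseudo-rational, for instance Gorenstein with rational singularities. Then $R$ is quasi-$F$-regular if and only if it is quasi-$F$-split.
\end{corollary}

\begin{proof}
Quasi-$F$-regular rings are quasi-$F$-split. Conversely, if $R$ is quasi-$F$-split, then it is quasi-$F$-injective, hence quasi-$F$-rational by Theorem~\ref{thm:qFrat}. As $R$ is Gorenstein, this means $\tau^q(R)=R$, which is equivalent to quasi-$F$-regularity \cite{KTTWYY}.
\end{proof}

\begin{remark}
Gorenstein quasi-$F$-regular rings are klt \cite{KTTWYY}. So, in any class of klt singularities known to be Witt pseudo-rational, a Gorenstein ring is quasi-$F$-regular if and only if it is klt and quasi-$F$-split. This applies to threefolds with $p>5$ by \cite{GNT19}. The equality $\pi_*W_n\omega_Y=W_n\omega_X$ is stated in \cite[Section~3.2]{BKR25} for every resolution of a variety of klt type. Granting it, the same conclusion holds in every dimension whenever a resolution exists. We neither prove nor use that statement.
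\end{remark}

\section{Examples}

In this section, we illustrate Theorem~\ref{thm:C}. The first example shows that quasi-$F$-injectivity cannot be omitted. In the second, quasi-$F$-regularity cannot be obtained by passing to the tangent cone. The third shows that Corollary~\ref{cor:Gor} needs the Cohen--Macaulay property.

\begin{example}
Let $k$ be an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item Let $p\geq3$, let $(S,\mathfrak n)$ be the local ring of $k[x_0,\ldots,x_{p+1}]$ at the origin, and set
\[
f_0:=x_0^{p+1}+\cdots+x_{p+1}^{p+1}.
\]
The blow-up of the closed point resolves $S/(f_0)$. Its exceptional divisor $E$ is a smooth Fano hypersurface, so $H^i(E,\cO_E(j))=0$ for $i>0$ and $j\geq0$. Hence $S/(f_0)$ has rational singularities. Since $f_0^{p-2}\in\mathfrak n^{[p]}$, it is not quasi-$F$-split \cite{KTY22}, and so not quasi-$F$-rational. By Theorem~\ref{thm:A}, the module $\varprojlim\wt{0^*_n}$ is non-zero and is killed by a power of $p$.

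\item With the same notation, let $f:=f_0+x_0x_1\cdots x_{p+1}$ and $R:=S/(f)$. The tangent cone is unchanged, so $R$ has rational singularities by the same argument. We have
\[
f^{p-1}\equiv(x_0\cdots x_{p+1})^{p-1}\pmod{\mathfrak n^{[p]}}.
\]
Thus $R$ is $F$-pure by Fedder's criterion. It is not $F$-regular, because $f^{p-1}\mathfrak n\subseteq\mathfrak n^{[p]}$. By Corollary~\ref{cor:Gor}, $R$ is quasi-$F$-regular, although its tangent cone is not even quasi-$F$-split.

\item Let $p=2$ and let $X$ be the quotient of $\A^3\times\A^3$ by the exchange of the factors. Let $R$ be the local ring of $X$ at the generic point of the image of the diagonal. Then $R$ is factorial of dimension three. It is $F$-pure, since the monomial splitting of the polynomial ring is equivariant. It is Witt pseudo-rational, since $\Ker\iota_n$ is killed by $2$ for the quotient map. However, $X$ is not Cohen--Macaulay \cite{ES80}. By translation along the diagonal, neither is $R$. Three-dimensional $\Q$-Gorenstein quasi-$F$-regular rings are Cohen--Macaulay \cite{KTTWYY}, so $R$ is not quasi-$F$-regular.
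\end{enumerate}
\end{example}

\end{document}
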